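\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\df}{\overset{\text{def}}{=}}
\newcommand{\kac}{\kappa_{\mathrm{AC}}}
\newcommand{\ege}{\eta_{\mathrm{GE}}}
\newcommand{\ese}{\eta_{\mathrm{SE}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathbf{N}}

\begin{document}
\title{Exact Relations Between Efficiency, Curvature, and Complexity of Quantum Evolutions with Nonstationary Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum evolution can be rated by its geodesic efficiency, by the curvature of its trajectory, and by its complexity. For time-dependent Hamiltonians, these quantities have been compared through solvable examples. Examples do not reveal which combinations of values are possible.

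In this paper, we determine the largest distance that a state can cover along a path of given length when its curvature coefficient obeys an arbitrary pointwise bound. The result is an optimal refinement of the Anandan--Aharonov inequality in every dimension. For transfers between orthogonal states, we obtain in closed form all the efficiencies compatible with a given peak curvature. They form bands separated by forbidden gaps. We also find the least total curvature required by each efficiency. In both problems, a system with three or more levels needs exactly half the curvature that a qubit needs. Lastly, we consider the qubit model of Cafaro and Schneeloch with an arbitrary phase. Every efficiency in $(0,1)$ occurs with every complexity in $(1/2,1)$. Moreover, under a fixed curvature bound below the threshold where the last gap closes, complexity can approach its maximum only if the efficiency approaches one.
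\end{abstract}
\maketitle

\section{Introduction}

Anandan and Aharonov showed that the time integral of the energy uncertainty measures the length $s$ of a quantum trajectory \cite{aa}. This length is at least the distance $s_0$ between the initial and final states, so the geodesic efficiency $\ege=s_0/s$ cannot exceed one. Uzdin and collaborators later constructed Hamiltonians that drive a state along any prescribed path with unit speed efficiency \cite{uzdin}. The bending of such paths was studied by Brody and Hughston \cite{brody} and by Laba and Tkachuk \cite{laba}. Alsing and Cafaro defined a curvature coefficient $\kac^2$ for general nonstationary evolutions \cite{ac}.

\medskip

In Ref.~\cite{cs}, Cafaro and Schneeloch examined a qubit driven from $|0\rangle$ to $|1\rangle$ at unit speed efficiency. For five profiles of the relative phase, they computed $\kac^2$ and a volume-based complexity $\mathrm{C}$ exactly and compared them with $\ege$. They concluded that efficient evolutions tend to be less complex, with exceptions among strongly curved paths. Subsequent work compared $\mathrm{C}$ with Krylov complexity \cite{krylov}, studied its symmetries \cite{csinv}, and identified $\kac$ for a qubit with twice the geodesic curvature of the Bloch trajectory \cite{csgeo}. These papers do not determine which efficiencies a given curvature permits.

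\medskip

The corresponding geometric question goes back to Schwarz and Schur, who bounded the chord of a curve in terms of its length and curvature \cite{schur}. On the unit sphere, the comparison theorem of Alexander and Bishop covers a constant curvature bound when length plus chord is less than $2\pi$ \cite{ab}. Variable bounds were treated by Ni \cite{ni} and, most recently, by Ghomi and Stavroulakis \cite{gs}, whose theorem assumes a convex comparison arc of length less than $\pi$. Maneesawarng and Lenbury estimated the length of short curves by their total curvature \cite{ml}. A nongeodesic transfer between orthogonal qubit states has chord $\pi$ and length greater than $\pi$, and so it falls outside these length ranges. In motion planning, gaps in the set of attainable lengths are known in the plane \cite{chen}, while shortest curvature-bounded paths have been studied on the sphere \cite{kumar}.

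\medskip

Motivated by these limitations, we address the following questions:
\begin{enumerate}
\item[{[i]}] What is the optimal form of the inequality $s_0\leq s$ when the curvature coefficient is bounded by a given function along the path?
\item[{[ii]}] Which efficiencies can an orthogonal transfer have with a given peak curvature or total curvature?
\item[{[iii]}] Does the answer depend on the number of levels?
\item[{[iv]}] How are efficiency and complexity related in the model of Ref.~\cite{cs} when all phase profiles are allowed?
\end{enumerate}
These questions matter for quantum control. For a qubit driven at unit speed efficiency, a bound on $\kac$ limits how fast the magnetic field turns relative to its strength.

\medskip

The paper proceeds in the following order. In Section II, we recall the definitions and relate quantum evolutions to spherical curves. In Section III, we derive the optimal inequality. In Section IV, we obtain closed forms for the peak and total curvature. In Section V, we turn to the model of Ref.~\cite{cs} and to detuned pulses. Section VI contains our final remarks, and Appendix A supplies two elementary estimates.

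\section{Efficiency and Curvature}

In this section, we fix our conventions and translate the problem into one about curves on a sphere.

\subsection{Definitions}

We set $\hslash=1$ and consider a $d$-level system with $d\geq2$. Throughout, the Hamiltonian $\mathrm{H}(t)$ is Lipschitz continuous and the energy uncertainty $\Delta E(t)$ is positive. For an evolution from $|A\rangle$ to $|B\rangle$, we put \cite{aa,uzdin}
\begin{equation}
s_0\df2\arccos|\langle A|B\rangle|,\qquad s\df2\int\Delta E\,dt,\qquad
\ege\df\frac{s_0}{s},\qquad \ese\df\frac{\Delta E}{\Vert\mathrm{H}\Vert_{\mathrm{SP}}},
\end{equation}
where $\Vert\cdot\Vert_{\mathrm{SP}}$ is the spectral norm. An \emph{orthogonal transfer} is an evolution with $s_0=\pi$.

Let $|\Psi\rangle$ be the parallel transported state, parametrized by the Fubini--Study arc length $\ell\in[0,s/2]$, with $d\ell=\Delta E\,dt$. The curvature coefficient is the squared norm of the part of $|\Psi''\rangle$ orthogonal to $|\Psi\rangle$ \cite{ac}. Since $\langle\Psi|\Psi''\rangle=-1$, the curvature and the total curvature are
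\begin{equation}
\kac=\big\Vert|\Psi''\rangle+|\Psi\rangle\big\Vert,\qquad
\Theta\df\int_0^{s/2}\kac\,d\ell. \label{kappa}
\end{equation}
Statements involving second derivatives are understood almost everywhere.

\subsection{Spherical curves}

By a \emph{curve} we mean a unit speed map $\x:[0,L]\to S^n$, $n\geq2$, with Lipschitz tangent $\vv\df\x'$. Its curvature vector $\N\df\x''+\x$ is orthogonal to $\x$ and $\vv$. We denote by $D\in[0,\pi]$ the spherical distance between its endpoints. On $S^2$, with $\n\df\x\times\vv$, one has
\begin{equation}
\x'=\vv,\qquad \vv'=-\x+k\n,\qquad \n'=-k\vv. \label{frame}
\end{equation}
Thus the frame $(\x,\vv,\n)$ rotates with angular velocity $\n+k\x$. Every bounded measurable $k$ defines a curve through Eq.~(\ref{frame}).

\emph{Two levels}. The Bloch vector $\mathbf{a}$ traces a curve on $S^2$ with
\begin{equation}
L=s,\qquad D=s_0,\qquad |k|=\kac/2. \label{dict2}
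\end{equation}
The last identity, established in Ref.~\cite{csgeo}, reflects the fact that the Fubini--Study metric is that of a sphere of radius $1/2$. Conversely, given a curve on $S^2$, the Hamiltonian $\mathrm{H}=\mathbf{h}\cdot\bm{\sigma}$ with $\mathbf{h}(t)=\n(2t)$ generates $\mathbf{a}(t)=\x(2t)$, because $\dot{\mathbf{a}}=2\mathbf{h}\times\mathbf{a}$.

\emph{Three or more levels}. By Eq.~(\ref{kappa}), the vector $|\Psi\rangle$ itself traces a curve on $S^{2d-1}$ with
\begin{equation}
L=s/2,\qquad |\N|=\kac,\qquad s_0/2\leq\min\{D,\pi-D\}. \label{dict3}
\end{equation}
The inequality holds because $\cos D$ is the real part of the overlap. Conversely, any curve on $S^2\subset\mathbb{R}^3\subset\mathbb{C}^d$ is generated by $\mathrm{H}=i|\vv\rangle\langle\x|-i|\x\rangle\langle\vv|$. For these real evolutions, the inequality in Eq.~(\ref{dict3}) is an equality.

In both correspondences, $\Theta$ is the total curvature of the curve. Both Hamiltonians are instances of the construction of Ref.~\cite{uzdin} and have $\ese=1$. All the bounds below are therefore sharp within the class of unit speed efficiency.

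With these correspondences in hand, we can address our first question.

\section{The Optimal Inequality}

In this section, we find all possible endpoint distances under an arbitrary pointwise bound on the curvature. We make no assumption on length or convexity.

\subsection{Preliminaries}

Let $K\geq0$ be a bounded measurable function on $[0,L]$. For $m=0,1,2,\ldots$, we define
\begin{equation}
\delta_m[K]\df\inf_{\phi(0)=0,\ \phi(L)=m\pi}\ \int_0^L\sqrt{(1-\phi')^2+K^2\sin^2\phi}\;du, \label{delta}
\end{equation}
where $\phi$ ranges over Lipschitz functions. Let $D_m$ be the distance from $\x(0)$ to $(-1)^m\x(L)$. Thus $D_m=D$ for even $m$, and $D_m=\pi-D$ for odd $m$.

\medskip

\noindent\textbf{Theorem 1.} \emph{A number $D\in[0,\pi]$ is the endpoint distance of a curve of length $L$ on $S^n$ with $|\N|\leq K$ if and only if}
\begin{equation}
D_m\leq\delta_m[K]\quad\text{for all }m\geq0. \label{main}
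\end{equation}
\emph{Every such $D$ is attained on $S^2$.}

\medskip

Since $\delta_m[K]\geq\delta_m[0]=|L-m\pi|$, at most two of these conditions are nontrivial. The theorem has a discrete Euclidean antecedent. Borcea and Streinu showed that the maximum reach of a chain of freely hinged bodies is the length of the shortest path meeting the hinges in order \cite{bs}. Here the tangent great circles of the curve play the role of the hinges.

\subsection{Derivation}

\emph{Necessity}. Consider the point $\y\df\x\cos\phi-\vv\sin\phi$, which slides along the tangent great circle. It moves from $\x(0)$ to $(-1)^m\x(L)$ with velocity
\begin{equation}
\y'=(1-\phi')(\x\sin\phi+\vv\cos\phi)-\N\sin\phi.
\end{equation}
The two terms are orthogonal. Hence
\begin{equation}
D_m\leq\int_0^L\sqrt{(1-\phi')^2+|\N|^2\sin^2\phi}\;du, \label{slide}
\end{equation}
which implies Eq.~(\ref{main}).

\emph{The attainable distances form a compact interval}. The set of functions $k$ with $|k|\leq K$ is convex and weak-$*$ compact. Along a weak-$*$ convergent sequence, the frames solving Eq.~(\ref{frame}) with a fixed initial value are uniformly Lipschitz. Any uniform limit of them solves the integral form of Eq.~(\ref{frame}) for the limiting $k$. By uniqueness of this solution, $D$ depends continuously on $k$. The distances attained on $S^2$ therefore form a compact interval.

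\emph{Construction of extremal curves}. We claim that, for every $m$, some curve on $S^2$ with $|k|\leq K$ satisfies
\begin{equation}
\cos D_m=\cos\delta_m[K]. \label{claim}
\end{equation}
Fix $\varepsilon>0$, and choose a smooth bounded $G\geq0$ on $\mathbb{R}$ with $\int_0^L|G-K|\,du\leq\varepsilon$. Equip the $(u,\phi)$-plane with the metric
\begin{equation}
(du-d\phi)^2+Q^2du^2,\qquad Q(u,\phi)\df\sqrt{G^2(u)\sin^2\phi+\varepsilon^2}.
\end{equation}
This metric is smooth and complete, so a minimizing geodesic joins $(0,0)$ to $(L,m\pi)$. The lines of constant $u$ are also geodesics, since every path is at least as long as its change in $u-\phi$. Distinct geodesics cannot be tangent. The minimizer is therefore the graph of a smooth function $\phi(u)$. Because $\big|Q-K|\sin\phi|\big|\leq|G-K|+\varepsilon$, its length $S_\varepsilon$ obeys
\begin{equation}
|S_\varepsilon-\delta_m[K]|\leq\varepsilon(1+L). \label{err}
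\end{equation}

Define $\chi(u)\in(0,\pi)$ by $1-\phi'=Q\cot\chi$. The length element is then $Q\,du/\sin\chi$, and the Euler--Lagrange equation reads $(-\cos\chi)'=\sin\chi\,\partial_\phi Q$. That is,
\begin{equation}
\chi'=q\cos\phi,\qquad q\df\frac{G^2\sin\phi}{Q},\qquad |q|\leq G. \label{EL}
\end{equation}
Now let $\y(u)$ move along the equator of $S^2$ with speed $Q/\sin\chi$, and let $\mathbf{e}\df\hat z\times\y$ be its direction of motion. We introduce
\begin{equation}
\w\df\mathbf{e}\cos\chi+\hat z\sin\chi,\qquad
\tilde\x\df\y\cos\phi+\w\sin\phi,\qquad
\tilde\vv\df\w\cos\phi-\y\sin\phi,\qquad
\tilde\n\df\y\times\w.
\end{equation}
Using $\hat z=\w\sin\chi+\tilde\n\cos\chi$ and Eq.~(\ref{EL}), we find that the orthonormal frame $(\tilde\x,\tilde\vv,\tilde\n)$ rotates with angular velocity
\begin{equation}
\frac{Q}{\sin\chi}\,\hat z+\chi'\y+\phi'\tilde\n
=\tilde\n+Q\w+q\cos\phi\,\y
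=\tilde\n+q\tilde\x+\frac{\varepsilon^2}{Q}\,\w. \label{angvel}
\end{equation}
Apart from the last term, whose norm is at most $\varepsilon$, this is the angular velocity in Eq.~(\ref{frame}) with curvature $q$.

Let $k$ be the truncation of $q$ to $[-K,K]$, so that $|k-q|\leq|G-K|$. Solve Eq.~(\ref{frame}) with this $k$ and the same initial frame. If two rotation matrices obey $F'=FM$ and $\tilde F'=\tilde F\tilde M$, then $(F\tilde F^{-1})'=F(M-\tilde M)\tilde F^{-1}$. Equation~(\ref{angvel}) thus gives $|\x(L)-\tilde\x(L)|\leq\varepsilon(1+L)$.

On the other hand, $\tilde\x(0)=\y(0)$ and $\tilde\x(L)=(-1)^m\y(L)$, while $\y$ has advanced by the angle $S_\varepsilon$. Together with Eq.~(\ref{err}), this yields $|\cos D_m-\cos\delta_m[K]|\leq2\varepsilon(1+L)$. Letting $\varepsilon\to0$ and using compactness, we obtain Eq.~(\ref{claim}).

\emph{Sufficiency}. It remains to attain the two ends of the interval defined by Eq.~(\ref{main}). Fix a parity of $m$. If the smallest $\delta_m[K]$ of that parity is at most $\pi$, it is attained by Eq.~(\ref{claim}). Otherwise, choose $m$ of that parity with $|L-m\pi|\leq\pi$. The function $\lambda\mapsto\delta_m[\lambda K]$ is Lipschitz, is at most $\pi$ at $\lambda=0$, and exceeds $\pi$ at $\lambda=1$. It equals $\pi$ for some $\lambda$, and Eq.~(\ref{claim}) applied to $\lambda K$ gives $D_m=\pi$. This proves Theorem 1.

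\subsection{Quantum form}

Suppose that $\kac(\ell)\leq\kappa(\ell)$ on $[0,s/2]$ for a given bounded measurable function $\kappa$. Among all evolutions of length $s$ obeying this bound, we have
\begin{equation}
\max s_0=\min\left\{\pi,\ \min_{j\geq0}\ \inf_{\phi(0)=0,\ \phi(s/2)=j\pi}\ 2\int_0^{s/2}\sqrt{(1-\phi')^2+\kappa^2W_d^2(\phi)}\;d\ell\right\}, \label{quantum}
\end{equation}
where
\begin{equation}
W_2(\phi)\df\sin\phi\cos\phi,\qquad W_d(\phi)\df\sin\phi\quad(d\geq3).
\end{equation}
For $d=2$, this follows from Eq.~(\ref{dict2}) and the conditions with $m=2j$, after rescaling both $u$ and $\phi$ by a factor of two. For $d\geq3$, we use Eq.~(\ref{dict3}) and its converse. The maximum of $\min\{D,\pi-D\}$ over the interval of Theorem 1 is $\min\{\pi/2,\min_j\delta_j[\kappa]\}$, which gives Eq.~(\ref{quantum}).

The term $j=0$ equals $s$ and reproduces the Anandan--Aharonov inequality. The terms $j\geq1$ supply every further upper bound on $s_0$ that follows from the curvature bound. For qubits, the odd conditions of Theorem 1 also give the exact minimum of $s_0$.

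We now turn to two situations in which the answer is elementary.

\section{Efficiency Bands}

In this section, we solve the problem in closed form, first for the peak curvature and then for the total curvature. By Section II, an orthogonal transfer amounts to a curve with $(L,D)=(s,\pi)$ if $d=2$, and with $(L,D)=(s/2,\pi/2)$ if $d\geq3$.

\subsection{Peak curvature}

For a constant $K\geq0$, we put
\begin{equation}
\gamma\df\sqrt{1+K^2},\qquad
\Delta_m\df2m\arccos\left[\frac1\gamma\sin\left(\frac{\gamma L}{2m}\right)\right].
\end{equation}

\noindent\textbf{Theorem 2.} \emph{(a) A curve with length $L$, endpoint distance $D\in[0,\pi]$, and $|\N|\leq K$ exists if and only if $D\leq L$ and $D_m\leq\Delta_m$ for every $m\geq1$ with $\gamma L\leq2\pi m$.}

\emph{(b) Given $\kappa\geq0$, set $K=\kappa/2$ if $d=2$ and $K=\kappa$ if $d\geq3$. An orthogonal transfer with $\kac\leq\kappa$ and efficiency $\ege=\pi/s\in(0,1]$ exists if and only if $s$ lies in none of the gaps}
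\begin{equation}
|\gamma s-2\pi j|<4j\arccos\left[\gamma\cos\left(\frac{\pi}{4j}\right)\right],
\qquad j\geq1\ \text{ with }\ K<\tan\left(\frac{\pi}{4j}\right). \label{gaps}
\end{equation}

\emph{Necessity}. We use the classical chord estimate of Schwarz \cite{schur}. Cut the curve into $m$ arcs of length $l=L/m\leq2\pi/\gamma$. Since $|\x''|\leq\gamma$, the tangent at arc length $r$ from the midpoint of an arc makes an angle at most $\gamma|r|\leq\pi$ with the tangent at the midpoint. The spherical distance $c$ between the ends of the arc therefore satisfies
\begin{equation}
2\sin\frac c2\geq\int_{-l/2}^{l/2}\cos(\gamma r)\,dr=\frac2\gamma\sin\frac{\gamma l}{2}. \label{schwarz}
\end{equation}
Each arc thus ends within distance $\pi-c\leq\Delta_m/m$ of the antipode of its starting point. The triangle inequality gives $D_m\leq\Delta_m$.

\emph{Sufficiency}. Any arc on $S^2$ can be continued, with continuous tangent, by its image under the half-turn about its endpoint. Repeating this operation produces a \emph{chain} of $m$ congruent arcs, whose junctions are equally spaced on a great circle. If each arc has chord $c$, then
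\begin{equation}
\cos D_m=\cos[m(\pi-c)]. \label{chain}
\end{equation}
Circular arcs of curvature $K$ give equality in Eq.~(\ref{schwarz}), so that $m(\pi-c)=\Delta_m$. Closed chains of circular arcs, and the curvature thresholds associated with them, appear in the homotopy classification of Saldanha and Z\"uhlke \cite{sz}.

Now fix a parity, and count $D\leq L$ as the bound for $m=0$. If the smallest bound of that parity is at most $\pi$, it is attained by a chain or by a geodesic. Otherwise, choose $m$ of that parity with $|L-m\pi|\leq\pi$. Then $m\geq1$ and $L\leq2\pi m$. Raise the curvature of the chain from zero, where $\Delta_m=|L-m\pi|$, until it reaches $K$ or until $\gamma L$ reaches $2\pi m$. In either event $\Delta_m\geq\pi$, so some chain along the way has $D_m=\pi$. Since the attainable distances form an interval, part (a) follows.

For part (b), the conditions are $\Delta_{2j}\geq\pi$ with $L=s$ when $d=2$, and $\Delta_j\geq\pi/2$ with $L=s/2$ when $d\geq3$. Both reduce to
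\begin{equation}
\sin\left(\frac{\gamma s}{4j}\right)\leq\gamma\cos\left(\frac{\pi}{4j}\right)\quad\text{whenever }\gamma s\leq4\pi j.
\end{equation}
This fails precisely in the gaps of Eq.~(\ref{gaps}), and Theorem 2 is proved.

\medskip

At zero curvature, the allowed efficiencies are $1,1/3,1/5,\ldots$. Curvature broadens them into bands, and only finitely many gaps survive. The last gap closes at $K=1$, at the efficiency $1/\sqrt2$.

As an illustration, a qubit with $\kac^2\leq2$ has exactly one gap,
\begin{equation}
0.46\simeq\frac{3\sqrt6}{16}<\ege<\frac{3\sqrt6}{8}\simeq0.92.
\end{equation}
The value $\ege\simeq0.78$ reported in Ref.~\cite{cs} for exponential growth lies in this gap. No qubit Hamiltonian can produce it with $\kac^2\leq2$. A qutrit, in contrast, can produce every efficiency with $\kac^2\leq1$.

\subsection{Total curvature}

\noindent\textbf{Theorem 3.} \emph{The infimum of $\Theta$ over orthogonal transfers of length $s$ equals $\Theta_*(s)$ if $d=2$, and $\Theta_*(s)/2$ if $d\geq3$, where, for $j\geq1$,}
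\begin{equation}
\Theta_*(s)\df
\begin{cases}
4j\arccos\left[\dfrac{\cos(\pi/4j)}{\sin(s/4j)}\right], & (2j-1)\pi\leq s\leq2j\pi,\\[3mm]
\sqrt{\pi^2-(s-2j\pi)^2}, & 2j\pi\leq s\leq(2j+1)\pi.
\end{cases} \label{total}
\end{equation}

The first branch extends the short-curve estimates of Ref.~\cite{ml}. The second is a counterpart, for open curves, of the inequality $L^2+\Theta^2\geq4\pi^2$ for closed spherical curves \cite{teufel,weiner}.

To treat all dimensions together, we set $(m,L,D_*)=(2j,s,\pi)$ for $d=2$ and $(m,L,D_*)=(j,s/2,\pi/2)$ for $d\geq3$. The transfer condition is $D_m=D_*$, and we have $|L-m\pi|\leq D_*$. If $\Theta=0$, the curve is a geodesic and $|L-m\pi|=D_*$, in agreement with Eq.~(\ref{total}). In the lower bounds we may thus assume $\Theta>0$.

\emph{Second branch}. The choice $\phi'=1-(L-m\pi)|\N|/\Theta$ in Eq.~(\ref{slide}) gives
\begin{equation}
D_*^2\leq(L-m\pi)^2+\Theta^2,
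\end{equation}
which is the required lower bound for $L\geq m\pi$.

To attain it, leave the equator along a great circle of inclination $\chi\in[0,\pi/2)$, and follow that circle to its highest point. Next, follow the parallel through a longitude $D_*$. Finally, follow the tangent great circle for a length $m\pi-\pi/2$. The curve ends on the equator at longitude $m\pi+D_*$, with $L=m\pi+D_*\cos\chi$ and $\Theta=D_*\sin\chi$. This covers every $L>m\pi$ in the stated range.

\emph{First branch}. For $L<m\pi$, we must show that
\begin{equation}
\sin\left(\frac{L}{2m}\right)\cos\left(\frac{\Theta}{2m}\right)\leq\cos\left(\frac{D_*}{2m}\right) \label{goal}
\end{equation}
whenever $\Theta<D_*$. Larger values of $\Theta$ satisfy the claimed bound automatically.

Put $\lambda\df(m\pi-L)/\Theta$. Cut the curve into $2m$ consecutive pieces whose lengths $L_i$ and total curvatures $\tau_i$ satisfy $L_i+\lambda\tau_i=\pi/2$. We let $\phi$ increase by $\pi/2$ on each piece, so that $|\sin\phi|=1$ at one of its ends. From that end, measure the arc length $r$ and the accumulated curvature $\tau$. Let $\phi$ differ from its value there by $r+p(\tau)$, where $p$ is nondecreasing from $0$ to $\lambda\tau_i<\pi/2$. Then $|\sin\phi|=\cos(r+p)\leq\cos p$, and the piece contributes to Eq.~(\ref{slide}) at most
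\begin{equation}
\int_0^{\tau_i}\sqrt{(dp/d\tau)^2+\cos^2p}\;d\tau.
\end{equation}
This is the length of a spherical path with longitude $\tau$ and latitude $p$.

If $\tau_i\leq\pi/2$, we take this path to be a great-circle arc, along which $p$ is indeed monotone. If $\tau_i>\pi/2$, we first follow the equator for a length $\tau_i-\pi/2$ and then a quarter of a great circle. The resulting length is $f(\tau_i)$, where
\begin{equation}
f(\tau)\df
\begin{cases}
\arccos[\cos\tau\cos(\lambda\tau)], & \tau\leq\pi/2,\\
\tau, & \tau\geq\pi/2.
\end{cases} \label{f}
\end{equation}
The mean of the $\tau_i$ is $\bar\tau=\Theta/2m<\pi/4$. We show in Appendix A that $f$ lies below its tangent line at $\bar\tau$ for $0\leq\lambda\tau<\pi/2$. Hence $D_*\leq\sum_if(\tau_i)\leq2mf(\bar\tau)$, which is Eq.~(\ref{goal}).

For sharpness when $L\leq m\pi$, take an arc made of two geodesic segments of length $L/2m$ that meet with turning angle $\Theta/m$. Its chord obeys $\sin(c/2)=\sin(L/2m)\cos(\Theta/2m)$. If $\Theta$ slightly exceeds the claimed infimum, then $m(\pi-c)>D_*$. This strict inequality persists when the turning is spread over a sufficiently short interval. Now scale the curvature continuously down to zero, where $m(\pi-c)=m\pi-L\leq D_*$. By Eq.~(\ref{chain}), one of the resulting chains has $D_m=D_*$, length $L$, and total curvature at most $\Theta$. This proves Theorem 3.

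\medskip

Table I collects the dependence on the number of levels. With the general theory complete, we move on to specific Hamiltonians.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}\hline\hline
\textbf{Quantity} & $d=2$ & $d\geq3$\\\hline
Peak curvature that closes the $j$-th gap & $2\tan(\pi/4j)$ & $\tan(\pi/4j)$\\\hline
Least bound on $\kac^2$ allowing every efficiency & $4$ & $1$\\\hline
Maximum over $s$ of the infimum of $\Theta$ & $\pi$ & $\pi/2$\\\hline
Width of the band containing $\ege=1$, to leading order in $\kappa$ & $(4-\pi)\kappa^2/8\pi$ & $(4-\pi)\kappa^2/2\pi$\\\hline
\end{tabular}
\caption{Curvature requirements for orthogonal transfers, from Theorems 2 and 3. Levels beyond the third bring no further advantage.}
\end{table}

\section{Applications}

In this section, we revisit the model of Ref.~\cite{cs} with an arbitrary phase profile. We then apply our results to a two-level atom driven off resonance.

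\subsection{Arbitrary phase profiles}

The model is the unit speed efficiency Hamiltonian that generates
\begin{equation}
|\psi\rangle=\cos(\theta/2)|0\rangle+e^{i\beta}\sin(\theta/2)|1\rangle,\qquad \theta\df2\omega_0t\in[0,\pi].
\end{equation}
We allow any phase $\beta(\theta)$ with Lipschitz derivative $\beta_\theta$. With $g\df\beta_\theta\sin\theta$, the length is $s=\int_0^\pi\sqrt{1+g^2}\,d\theta$.

\emph{Curvature}. The magnetic field points along $\n$. The $z$-component of $\n$ is the classical Clairaut function $J\df g\sin\theta/\sqrt{1+g^2}$. The last relation in Eq.~(\ref{frame}) gives $J_\theta=k\sin\theta$, whence
\begin{equation}
\kac^2=\frac{4J_\theta^2}{\sin^2\theta}
=\frac{4\left[\beta_{\theta\theta}\sin\theta+\beta_\theta(2+g^2)\cos\theta\right]^2}{(1+g^2)^3}. \label{clairaut}
\end{equation}
This standard expression for geodesic curvature covers the five scenarios of Ref.~\cite{cs} at once.

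\emph{Geodesic efficiency}. Suppose that $\kac\leq2K<2$. Since $J$ vanishes at both poles,
\begin{equation}
|J|\leq K(1-|\cos\theta|). \label{J}
\end{equation}
Using $1+g^2=(1-J^2/\sin^2\theta)^{-1}$, we obtain
\begin{equation}
s\leq2\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-K^2\tan^2(\theta/2)}}=\frac4\gamma\arcsin\frac{\gamma}{\sqrt2},
\qquad\text{that is,}\qquad
\ege\geq\frac{\pi\gamma}{4\arcsin(\gamma/\sqrt2)}.
\end{equation}
Equality holds for $J=K(1-|\cos\theta|)$, and smaller multiples of this function give all larger efficiencies. Below the threshold $\kac^2=4$, the model thus fills the first band of Theorem 2 and reaches no other.

\emph{Complexity}. The complexity of Ref.~\cite{cs} is $\mathrm{C}\df1-\overline{\mathrm{V}}/\mathrm{V}_{\max}$. Put $b\df\beta-\beta(0)$ and $R\df\max\beta-\min\beta$. For a nonconstant phase, the accessed volume $\overline{\mathrm{V}}$ is the time average of $(1-\cos\theta)|b|/4$, and the accessible volume is $\mathrm{V}_{\max}=R/2$. Therefore,
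\begin{equation}
\mathrm{C}=1-\frac{1}{2\pi R}\int_0^\pi(1-\cos\theta)|b|\,d\theta. \label{C}
\end{equation}

\noindent\textbf{Theorem 4.} \emph{(a) For nonconstant phases, the set of attainable pairs $(\ege,\mathrm{C})$ is exactly $(0,1)\times(1/2,1)$. This remains true if the phase is confined to $[0,2\pi)$.}

\emph{(b) If $0<K<1$, every complexity in $(1/2,1)$ occurs with $\kac\leq2K$. Under this bound,}
\begin{equation}
\frac{1}{\ege}-1\leq\frac{14\pi^2}{3}\,\frac{K^2}{\sqrt{1-K^2}}\,(1-\mathrm{C}), \label{reverse}
\end{equation}
\emph{and the first power of $1-\mathrm{C}$ is optimal.}

\medskip

To prove (a), note first that $s>\pi$ for a nonconstant phase. Also, $|b|\leq R$, with strict inequality near $\theta=0$, so Eq.~(\ref{C}) gives $1/2<\mathrm{C}<1$.

Conversely, fix a target pair and consider
\begin{equation}
b_\xi(\theta)\df\frac{e^{\xi\theta}-1}{e^{\xi\pi}-1}+\varepsilon\sin^2(n\theta),
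\end{equation}
where the fraction is read as $\theta/\pi$ at $\xi=0$. For $\varepsilon=0$, dominated convergence gives $\mathrm{C}\to1/2$ as $\xi\to-\infty$ and $\mathrm{C}\to1$ as $\xi\to+\infty$. These are the limits found in Ref.~\cite{cs}. We can therefore choose $\Xi$ and $\varepsilon\in(0,1)$ so that, for every $n$, the complexities at $\xi=\pm\Xi$ lie on opposite sides of the target.

Take $n$ so large that $s$ exceeds its target for all $|\xi|\leq\Xi$. By continuity, some $\xi$ gives the target complexity. Finally, replace $b_\xi$ by $\mu b_\xi$ with $0<\mu\leq1$. This leaves $\mathrm{C}$ unchanged, while $s$ decreases continuously to $\pi$ as $\mu\to0$. Some $\mu$ thus gives the target efficiency. All these phases take values in $[0,2]$, and (a) is proved.

By Eq.~(\ref{clairaut}), the same rescaling makes the curvature as small as desired at fixed $\mathrm{C}$. This is the first assertion of (b). The remaining assertions are proved in Appendix A.

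Part (a) shows that the trend seen in the examples of Ref.~\cite{cs} imposes no constraint on nongeodesic evolutions. Part (b) shows that, with curvature bounded below the threshold, the trend is reversed at high complexity: $\mathrm{C}\to1$ forces $\ege\to1$.

\subsection{Detuned pulses}

Consider $\mathrm{H}=[\Omega_x(t)\sigma_x+\Omega_z(t)\sigma_z]/2$, with Rabi frequency $\Omega_x>0$, detuning $\Omega_z$, and propagator $U$. As in the space-curve approach to control \cite{barnes}, define $\x$ by $U^\dagger\sigma_zU=\x\cdot\bm{\sigma}$. The Heisenberg equations read $\dot\sigma_z=\Omega_x\sigma_y$ and $\dot\sigma_y=-\Omega_x\sigma_z+\Omega_z\sigma_x$. Hence $\x$ is a curve whose length is the pulse area $\int\Omega_x\,dt$ and whose curvature is $|\Omega_z|/\Omega_x$. The transition probability is $\sin^2(D/2)$.

Theorem 1 therefore gives the exact range of transition probabilities for a given pulse under any bound on the detuning profile. In particular, if $|\Omega_z|\leq K\Omega_x$, complete inversion is possible exactly for the pulse areas $s\geq\pi$ outside the gaps of Eq.~(\ref{gaps}). For $K=0$, this is the familiar condition that the area be an odd multiple of $\pi$. The result complements minimum-time studies of bounded two-level control \cite{bm} by identifying all admissible areas.

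\section{Final Remarks}

In this paper, we replaced the case-by-case comparison of efficiency, curvature, and complexity in Ref.~\cite{cs} with exact statements about whole classes of evolutions. Our main results are the following:
\begin{enumerate}
\item[{[i]}] We determined all endpoint distances of spherical curves of any length under any pointwise curvature bound (Theorem 1). This gives the optimal curvature refinement of the Anandan--Aharonov inequality in every dimension (Eq.~(\ref{quantum})).
\item[{[ii]}] We found the complete set of efficiencies of orthogonal transfers at a given peak curvature (Eq.~(\ref{gaps})), and the least total curvature at a given efficiency (Eq.~(\ref{total})).
\item[{[iii]}] We showed that a third level halves both curvature requirements, and that further levels do not help (Table I).
\item[{[iv]}] For the model of Ref.~\cite{cs}, we determined all pairs of efficiency and complexity, and showed that a curvature bound below the threshold makes the most complex evolutions highly efficient (Theorem 4).
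\end{enumerate}

\medskip

Some questions remain open. For $d\geq3$, we determined the maximum of $s_0$ but not its minimum, which also depends on the imaginary part of the overlap. The constant in Eq.~(\ref{reverse}) is not optimized, and we have not described the full joint range of efficiency, peak curvature, and complexity. It would also be of interest to extend Eq.~(\ref{quantum}) to mixed states and open systems.

\appendix

\section{Technical estimates}

In this appendix, we complete the proofs of Theorems 3 and 4.

\subsection{The tangent line bound}

Consider $f$ in Eq.~(\ref{f}), with $\lambda>0$ and $0<\lambda\tau<\pi/2$. Write $S$ and $C$ for the sine and cosine of $\tau$, and $S_\lambda$ and $C_\lambda$ for those of $\lambda\tau$. For $\tau<\pi/2$, differentiating $\cos f=CC_\lambda$ gives
\begin{align}
f''\sin^3f&=CC_\lambda(S_\lambda^2+\lambda^2S^2)-2\lambda SS_\lambda, \label{A1}\\
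(f'^2-1)\sin^2f&=S_\lambda(2\lambda SCC_\lambda-S_\lambda)+\lambda^2C^2S_\lambda^2. \label{A2}
\end{align}
The inequalities $\sin x\leq x\leq\tan x$ imply $CS_\lambda\leq\lambda S$ and $\lambda SC_\lambda\leq S_\lambda$. Each of the two positive terms in Eq.~(\ref{A1}) is therefore at most $\lambda SS_\lambda$. Thus $f$ is concave for $\tau\leq\pi/2$, and lies below its tangent at $\bar\tau$ there.

If the domain extends beyond $\pi/2$, then $\lambda<1$. Since $\bar\tau<\pi/4$, we have $\tan(\lambda\bar\tau)\leq\lambda\tan\bar\tau\leq\lambda\sin(2\bar\tau)$. As $f$ is increasing, Eq.~(\ref{A2}) gives $f'(\bar\tau)\geq1$. Because $f$ is continuous and has slope one beyond $\pi/2$, it remains below the tangent line.

\subsection{The complexity bound}

Equation~(\ref{J}) gives $|J|\leq K\sin^2\theta$, and hence $|\beta_\theta|\leq M\df K/\sqrt{1-K^2}$. Integrating by parts and using $|J_\theta|\leq K\theta$, we find
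\begin{equation}
s-\pi\leq\int_0^\pi\frac{g^2\,d\theta}{\sqrt{1+g^2}}=\int_0^\pi J\beta_\theta\,d\theta
=-\int_0^\pi J_\theta b\,d\theta\leq K\int_0^\pi\theta|b|\,d\theta. \label{A3}
\end{equation}
Put $w\df\max|b|/M$ and $I\df\int_0^\pi\theta^2|b|\,d\theta$. The maximum of $|b|$ is reached at some $\theta_*\geq w$, and $|b(\theta_*-w+r)|\geq Mr$ for $0\leq r\leq w$. Consequently, $I\geq Mw^4/4$. Splitting the last integral in Eq.~(\ref{A3}) at $\theta=w$, and using $|b|\leq M\theta$ on the first part, we obtain
\begin{equation}
\int_0^\pi\theta|b|\,d\theta\leq\frac{Mw^3}{3}+\frac Iw\leq\frac{7I}{3w}.
\end{equation}
Finally, $\theta^2\leq(\pi^2/2)(1-\cos\theta)$ and $R\leq2Mw$. Equation~(\ref{C}) then gives $I\leq2\pi^3Mw(1-\mathrm{C})$. Hence $s-\pi\leq(14\pi^3/3)KM(1-\mathrm{C})$, which is Eq.~(\ref{reverse}).

To see that the power is optimal, take $b=\varepsilon w\,\zeta(\theta/w)$, where $\zeta$ is a nonzero smooth function supported in $[1,2]$. By Eq.~(\ref{clairaut}), $\kac=\mathcal{O}(\varepsilon)$ uniformly as $w\to0$. The curvature bound thus holds for a small fixed $\varepsilon$. Both $s-\pi$ and $1-\mathrm{C}$ are then asymptotic to positive multiples of $w^3$, so no higher power of $1-\mathrm{C}$ can appear in Eq.~(\ref{reverse}).

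\end{document}
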